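\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{LMC statistical complexity peaks only near equilibrium in the XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Monte Carlo run on a $15\times15$ lattice has suggested that the L\'opez-Ruiz--Mancini--Calbet (LMC) complexity ranks nearly equilibrated states of the XY model above vortex-rich ones. Here I prove that this inversion is the rule on large $L\times L$ lattices. After a quench to any temperature $T$ at or below the Berezinskii--Kosterlitz--Thouless point, the mean complexity can approach its maximum only when the excess free energy per spin is $O((T\log L)^{-1/2})$. At fixed $T$, vortex-rich states score lower than the maximum by a factor of at least order $L$. In a single run, the complexity and its time derivative tend to zero uniformly over exponentially long times. In equilibrium a signal of order one survives for $T\sim1/\log L$. I obtain its exact limit for $T\log L<1/2$ and show that, for fine bins, its maximum over all temperatures occurs in states without any vortex.
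\end{abstract}

\maketitle

\section{Introduction}

Complex systems build large structures out of simple local interactions, and a long-standing aim is to express the amount of such structure by a number. The candidates include algorithmic complexity, logical depth, thermodynamic depth and several statistical complexities \cite{Lloyd}. A common requirement is that the number be small for perfect order and for complete disorder, and large in between.

The LMC measure \cite{LMC} meets this requirement by construction. For probabilities $p_1,\dots,p_B$, its normalized form is
\begin{equation}
C=\tilde H\tilde D,\quad
\tilde H=-\frac{\sum_ip_i\log p_i}{\log B},\quad
\tilde D=\frac{B\sum_ip_i^2-1}{B-1}.
\end{equation}
The entropy $\tilde H$ and the disequilibrium $\tilde D$ both lie in $[0,1]$.

Whether $C$ is large in the right places has long been questioned. Anteneodo and Plastino found that its maximizing distributions are very simple \cite{AP}. Feldman and Crutchfield showed that, applied to whole configurations, it vanishes for long finite-range spin chains \cite{FC}. In the Ising model its maximum is shifted from the critical temperature \cite{MPC}.

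The closest work is that of Zamora \cite{Zamora}, who computed $C$ from the histogram of spin angles in a relaxing XY model. In one selected run, with $L=15$ and $T=0.01$, the maximum came after the vortices had disappeared. Zamora noted that the curve changes from run to run, and proposed a sign-corrected $dC/dt$ as a better indicator.

In this paper, I turn that observation into a theorem, valid throughout the low-temperature phase on large lattices. I also show that no choice of signs in $dC/dt$ gives a surviving signal, and I determine the equilibrium complexity in a range of temperatures that shrinks as $1/\log L$. All results are analytical.

\section{Methods}

The spins $\theta_x$ occupy an $L\times L$ periodic lattice with $N=L^2$ sites, $L\ge3$. Let $\eta_e\in(-\pi,\pi]$ be the angle difference along the bond $e$. The energy and the equilibrium law are
\begin{equation}
E=\sum_e(1-\cos\eta_e),\qquad d\mu=Z^{-1}e^{-\beta E}d\lambda,
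\end{equation}
where $\beta=1/T$ and $\lambda$ is the uniform probability law. Averages over $\mu$ are written $\av{\cdot}$.

A run starts from $\lambda$. A Metropolis update proposes a random rotation of one spin and accepts it with probability $\min\{1,e^{-\beta(E'-E)}\}$. The rotation has an even density that is at least $\kappa>0$ times the uniform one. Uniform proposals and Gaussian proposals of any fixed width qualify. The sites are colored with at most three colors so that neighbors differ, as in a checkerboard, and a sweep updates every site once, color by color. The law after $t$ sweeps is $\nu_t$.

The $p_i$ are the fractions of spins in $B\ge2$ equal angular bins, and $\Delta=\max_i|p_i-1/B|$. The mean complexity at time $t$ is $\bar C(t)$. Throughout, $K$ denotes a constant that depends only on $B$ and $\kappa$ and may change from line to line.

A plaquette holds a vortex if the $\eta_e$ around it have a nonzero oriented sum. Let $v$ be the fraction of such plaquettes and $\rho(t)$ its mean. Initially $\rho(0)=1/3$, which is the probability that three independent uniform angles sum to a value outside $[-\pi,\pi]$.

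Distance from equilibrium is measured by the excess free energy per spin,
\begin{equation}
f(t)=\frac TN R(\nu_t|\mu),\qquad R(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu .
\end{equation}
It never increases, and $f(0)=2+(T/N)\log Z\le2$.

I use the following standard facts.

(A) For any two laws, $\int X\,d\nu\le R(\nu|\mu)+\log\int e^Xd\mu$, and $\nu(A)\le[R(\nu|\mu)+\log2]/\log[1/\mu(A)]$ \cite{KL}.

(B) For integer $k$, the correlation $\av{\cos k(\theta_x-\theta_y)}$ is nonnegative and nondecreasing in every bond coupling \cite{Ginibre}.

(C) There is a temperature $T_{\rm BKT}>0$ above which correlations decay exponentially. For $T\le T_{\rm BKT}$ and every $n$, the model on $[-n,n]^2$ with free boundary satisfies $\sum_{|x|_\infty=n}\av{\cos(\theta_0-\theta_x)}\ge1$ \cite{FS,Lieb,EL}.

\section{Results}

\subsection{Location of the peak}

Let $I_n$ denote the modified Bessel functions, and put
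\begin{equation}
\rho_T=8Te^{\beta/2}/I_0(\beta).
\end{equation}
This will bound the equilibrium vortex density. Since $I_0(\beta)\ge e^\beta/(K\sqrt{1+\beta})$, it is $O(e^{-\beta/2})$ at low temperature. At $T=0.01$ it is below $10^{-21}$.

\begin{theorem}\label{peak}
(i) For all $L$, $T$ and $t$,
\begin{equation}
\bar C(t)\le\frac1N\exp\frac{K(1+\beta)}{f(t)^2},\qquad
\rho(t)\le\rho_T+4f(t).
\label{trade}
\end{equation}
(ii) If $T\le T_{\rm BKT}$ and $T\log L\ge K$, then $\lim_{t\to\infty}\bar C(t)\ge1/(KL)$.

(iii) If $T\le T_{\rm BKT}$, every time $t$ with $\bar C(t)\ge L^{-1/2}\sup_s\bar C(s)$ satisfies
\begin{equation}
f(t)\le\frac K{\sqrt{T\log L}},\qquad
\rho(t)\le\rho_T+\frac K{\sqrt{T\log L}}.
\end{equation}
\end{theorem}

Thus, at fixed $T$, any stage with $\rho(t)\ge\rho_T+\delta$ has complexity $O(1/N)$. This is the order of the sampling noise of independent spins, and it is a fraction $O(1/L)$ of the peak.

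The reason is a separation of times. The histogram cannot change until correlations have spread over long distances, while most of the free energy is released in a time independent of $L$. Four lemmas make this precise.

\begin{lemma}\label{cone}
The mean of $\tilde D$ at time $t$ is at most $(9t+1)^2/N$, even if the temperature changes between sweeps.
\end{lemma}

\begin{proof}
We have
\[
\tilde D=\frac1{N^2}\sum_{x,y}\frac{B\,\mathbf 1[\theta_x,\theta_y\text{ share a bin}]-1}{B-1},
\]
and each term of the sum is at most $1$. By rotation symmetry every $\theta_x(t)$ is uniform. It depends only on initial angles and random numbers within graph distance $3t$ of $x$. Spins more than $6t$ apart are therefore independent, and their term has mean zero. At most $72t^2+12t+1\le(9t+1)^2$ sites lie within distance $6t$ of $x$.
\end{proof}

The next lemma is a quantitative form of Holley's free-energy argument \cite{Holley}.

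\begin{lemma}\label{relax}
For all $L$ and $T$, $f(t)\le K\sqrt{(1+\beta)/\log(t+2)}$.
\end{lemma}

\begin{proof}
Fix an integer $\ell\le L$ and tile the lattice by rectangles $Q_1,Q_2,\dots$ with sides in $[\ell,2\ell)$. Say that $x$ precedes $y$ if $x=y$ or a lattice path leads from $x$ to $y$ through increasing colors. Such a path has at most two steps. Put $x$ in the block $\Lambda_j$ with the least $j$ such that $x$ precedes a site of $Q_j$.

Then $|\Lambda_j|\le(2\ell+4)^2\le36\ell^2$. A site farther than $2$ from all other rectangles stays in the block of its own rectangle, so the number $n_c$ of bonds joining different blocks is at most $KN/\ell$.

Of two neighbors, the one with the earlier color lies in the same block as the other or in an earlier one. Updates at non-neighboring sites commute. Hence a sweep has the same effect as updating $\Lambda_1,\Lambda_2,\dots$ in turn, each color by color.

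Fix the spins outside $\Lambda_j$, and let $\mu_j$ be the conditional equilibrium law in $\Lambda_j$. Its density is at most $e^{8\beta|\Lambda_j|}$. One update changes $E$ by at most $8$, so the block kernel $P_j$ dominates $(\kappa e^{-8\beta})^{|\Lambda_j|}$ times the uniform law. Therefore
\[
P_j=\varepsilon\mu_j+(1-\varepsilon)P_j',\qquad
\varepsilon=(\kappa e^{-16\beta})^{36\ell^2},
\]
where $P'_j$ is a Markov kernel preserving $\mu_j$. By convexity and monotonicity of $R$, updating $\Lambda_j$ lowers $R(\cdot|\mu)$ by at least $\varepsilon A_j$. Here $A_j$ is the mean of $R(\alpha_j|\mu_j)$, and $\alpha_j$ is the conditional law of block $j$ given all other spins just before its update.

Let $\tilde\mu=\prod_j\tilde\mu_j$ be the equilibrium law with the $n_c$ bonds removed, and let $n_j$ of those bonds touch $\Lambda_j$. Then
\[
\Big|\log\frac{d\mu_j}{d\tilde\mu_j}\Big|\le2\beta n_j,\qquad
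\Big|\log\frac{d\mu}{d\tilde\mu}\Big|\le2\beta n_c .
\]
So $A_j+2\beta n_j$ is at least the mean of $R(\alpha_j|\tilde\mu_j)$. By convexity, this mean can only decrease if we condition on the later blocks alone. Blocks $j,j+1,\dots$ have not yet been updated, so their joint law is still given by $\nu_t$. The chain rule for the product measure $\tilde\mu$ now yields
\[
\sum_jA_j\ge R(\nu_t|\tilde\mu)-4\beta n_c\ge R(\nu_t|\mu)-6\beta n_c .
\]
Thus $f(t+1)\le(1-\varepsilon)f(t)+\varepsilon K/\ell$, and
\[
f(t)\le2e^{-\varepsilon t}+K/\ell .
\]
This also holds for $\ell>L$, by taking a single block with $n_c=0$.

Choose the largest $\ell$ with $\varepsilon\ge(t+2)^{-1/2}$. It satisfies $\ell^2\ge\log(t+2)/[K(1+\beta)]$, which gives the claim. If no $\ell\ge1$ qualifies, then $\log(t+2)\le K(1+\beta)$, and the claim follows from $f\le2$.
\end{proof}

The third lemma is a contour estimate of the Bricmont--Fontaine type \cite{BF}.

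\begin{lemma}\label{vort}
For every set $S$ of bonds,
\begin{equation}
\Big\langle\prod_{e\in S}e^{-\beta\cos\eta_e}\Big\rangle\le I_0(\beta)^{-|S|}.
\label{bonds}
\end{equation}
Moreover, $\av{e^{\beta Nv/4}}\le e^{\beta N\rho_T/4}$.
\end{lemma}

\begin{proof}
Expand $e^{\beta\cos\eta}=\sum_nI_n(\beta)e^{in\eta}$. The integral of $\prod_ee^{\beta\cos\eta_e}$ becomes a sum of positive terms. Those with $n=0$ on $S$ add up to $I_0(\beta)^{|S|}$ times the same integral with $S$ removed. This is Eq.~(\ref{bonds}).

Call a bond bad if $\cos\eta_e\le0$. Every vortex plaquette has a bad bond, and each bond borders two plaquettes. Hence
\[
e^{\beta Nv/4}\le\prod_e\big(1+e^{\beta/2}\,\mathbf 1[e\text{ bad}]\big).
\]
By Eq.~(\ref{bonds}), the average of the right side is at most $(1+e^{\beta/2}/I_0(\beta))^{2N}\le e^{\beta N\rho_T/4}$.
\end{proof}

The last lemma uses the complex rotation of McBryan and Spencer \cite{MS}.

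\begin{lemma}\label{flat}
Let $\gamma=1/[128(1+\beta)]$. If $r\le L$ is a positive integer and $u\ge Kr^{-\gamma}$, then
\[
\mu(\Delta>2u)\le2B\,e^{-u^2N/(2r^2)} .
\]
\end{lemma}

\begin{proof}
Tile the lattice by rectangles with sides in $[r,2r)$ and condition on the spins on their perimeters. Let $x$ be at distance at least $d=\lceil\sqrt r\rceil$ from the perimeter of its rectangle. Define
\[
h_y=\alpha\max\Big\{0,\log\frac d{1+|y-x|_\infty}\Big\},\quad
\alpha=\frac1{16(1+\beta)} .
\]
For $k\ne0$, shift each integration variable $\theta_y$ by $i\,{\rm sgn}(k)h_y$. This bounds the modulus of the conditional mean of $e^{ik\theta_x}$ by
\[
\exp\Big[-|k|h_x+\beta\sum_e(\cosh\nabla_eh-1)\Big].
\]
At most $8(n+1)$ bonds join the square shells of radii $n$ and $n+1$. Across them $h$ drops by some $\delta_n\le\alpha/(n+1)$, with $\sum_n\delta_n=\alpha\log d$. Since $\cosh z-1\le z^2$ for $|z|\le1$, the sum over bonds is at most $8\alpha^2\log d$. The conditional mean is thus at most $d^{-\alpha/2}\le r^{-2\gamma}$ in modulus.

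By the Erd\H os--Tur\'an inequality \cite{KN}, a law on the circle whose nonconstant Fourier coefficients are at most $\delta$ in modulus gives every arc its uniform weight up to $K\sqrt\delta$. The sites closer than $d$ to a perimeter form a fraction at most $K/\sqrt r$. So the conditional mean of $p_i$ is within $Kr^{-\gamma}\le u$ of $1/B$.

The rectangles are conditionally independent, and their contributions to $p_i$ have ranges whose squares sum to at most $4r^2/N$. Hoeffding's inequality and a sum over the bins complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{peak}]
(i) Lemma \ref{relax} gives $\log(t+2)\le K(1+\beta)/f(t)^2$. Insert this in Lemma \ref{cone} and use $C\le\tilde D$. The bound on $\rho$ follows from (A) with $X=\beta Nv/4$ and Lemma \ref{vort}.

(ii) Since $f(t)\to0$, we have $\bar C(t)\to\av C$. After a uniform global rotation, two spins with angle difference $z\in[-\pi,\pi]$ share a bin with probability $\max\{0,1-B|z|/2\pi\}$. The Fourier series of this function gives
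\begin{equation}
\av{\tilde D}=\frac1{B-1}\sum_{k\ne0}\Big(\frac{\sin(\pi k/B)}{\pi k/B}\Big)^2\av{|m_k|^2},
\label{fourier}
\end{equation}
where $m_k=N^{-1}\sum_xe^{ik\theta_x}$. By (B) and (C), each shell $|x|_\infty=n<L/2$ contributes at least $1$ to $\sum_x\av{\cos(\theta_0-\theta_x)}$. Hence $\av{|m_1|^2}\ge1/(2L)$ and $\av{\tilde D}\ge1/(KL)$.

If $T\log L\ge K$, Lemma \ref{flat} applies with $u=1/8$ and $r=\lfloor\sqrt L\rfloor$. Outside an event of probability $2Be^{-L/128}$, all $p_i\le3/4$. Therefore
\[
\av C\ge\frac{\log(4/3)}{\log B}\big(\av{\tilde D}-2Be^{-L/128}\big)\ge\frac1{KL}.
\]

(iii) If $T\log L$ exceeds a large enough constant, then (ii) gives $N\bar C(t)\ge L^{1/4}$. Apply Eq.~(\ref{trade}), using $1+\beta\le K\beta$. Otherwise the claim follows from $f\le2$.
\end{proof}

\subsection{Single runs}

The separation of times also holds run by run. Put $t_1=\lfloor L^{1/8}\rfloor$.

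\begin{theorem}\label{run}
Fix any $T>0$ and $\delta>0$. There is $c>0$ such that, with probability tending to $1$ as $L\to\infty$:

(i) $C\le L^{-3/2}$ for all $t\le t_1$, while $v\le\rho_T+\delta$ for all $t_1\le t\le e^{cN}$;

(ii) $\Delta\le\delta$, and hence $C\le2B\delta^2$, for all $t\le e^{cN}$.
\end{theorem}

\begin{proof}
By Lemma \ref{cone} and Markov's inequality, $\tilde D$ exceeds $L^{-3/2}$ at some $t\le t_1$ with probability at most $Kt_1^3L^{-1/2}\to0$. Since $C\le\tilde D$ and $\Delta^2\le\tilde D\le2B\Delta^2$, this settles the early times.

Let $A$ be the set where $\Delta>\delta$ or $v>\rho_T+\delta$. Lemma \ref{vort}, and Lemma \ref{flat} with $u=\delta/2$ and a fixed large $r$, give $\mu(A)\le e^{-2cN}$ for some $c>0$ and all large $L$. A run started from $\mu$ therefore visits $A$ within $e^{cN}$ sweeps with probability at most $2e^{-cN}$.

The actual run from time $t_1$ onward has the same transition rule. The relative entropy of the two laws on trajectories is thus $R(\nu_{t_1}|\mu)=\beta Nf(t_1)$. By (A), the actual run visits $A$ between $t_1$ and $e^{cN}$ with probability at most
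\[
\frac{\beta Nf(t_1)+\log2}{cN-\log2},
\]
which tends to zero by Lemma \ref{relax}.
\end{proof}

\subsection{Temperatures of order $1/\log L$}

At fixed $T$, then, the entire curve flattens as $L$ grows. By Lemma \ref{flat}, the equilibrium complexity can stay of order one only if $T\log L$ stays bounded.

In that regime, spin-wave theory suggests a Gaussian distribution of angles \cite{Bramwell}. Newman and Wu proved a Gaussian limit for the gradient field when $\beta-18\log L\to\infty$, by reducing to a convex potential \cite{NW}. I use the same reduction to find the histogram.

\begin{theorem}\label{cold}
Let $L\to\infty$ with $T\log L\to\tau\in(0,1/2)$. In equilibrium, the probability of any vortex tends to zero. The empirical distribution of angles converges in law to a wrapped Gaussian with variance $\sigma^2=\tau/2\pi$ and uniform center $\Phi$. Hence $\av C\to c_B(\tau)>0$, the mean over $\Phi$ of the complexity of
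\begin{equation}
p_i=\frac1{2\pi}\int_{{\rm bin}\ i}\sum_{k\in\mathbb Z}e^{-k^2\tau/4\pi}e^{ik(\theta-\Phi)}\,d\theta .
\end{equation}
If $B\ge150$ and the temperatures $T_L$ maximize $\av C$ over all $T>0$, up to $o(1)$, then
\begin{equation}
\limsup_{L\to\infty}T_L\log L\le\tau_B=\frac{343\log^2B}{(B-1)^2}<0.39 .
\end{equation}
At $T_L$ there is no vortex, with probability tending to $1$.
\end{theorem}

\begin{proof}
\emph{Removing vortices and windings.} Choose $\delta<\pi/2$ with $1-\cos\delta>2\tau$. Let $G$ be the event that all $|\eta_e|\le\delta$, which excludes vortices. By Eq.~(\ref{bonds}),
\[
\mu(G^c)\le2Ne^{\beta\cos\delta}/I_0(\beta)\to0 .
\]
Equation (\ref{bonds}) and Jensen's inequality also give
\begin{equation}
\av{1-\cos\eta_e}\le T\log[e^\beta/I_0(\beta)]\to0 .
\label{small}
\end{equation}

On $G$ we can write uniquely $\eta_e=\nabla_e\psi+2\pi w_e/L$. Here $\psi$ is real with $\psi_0=0$, and $w_e$ is the component along $e$ of a winding vector $w\in\mathbb Z^2$. The weight of $w$ is proportional to $W(2\pi w)$, where
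\[
W(s)=\int\exp\Big[-\beta\sum_eV(\nabla_e\psi+s_e/L)\Big]d\psi,
\]
with $V(z)=1-\cos z$ for $|z|\le\delta$ and $V=\infty$ otherwise.

The function $V(z)-\frac12z^2\cos\delta$ is convex, and $\sum_e(\nabla_e\psi+s_e/L)^2=\|\nabla\psi\|^2+|s|^2$. Marginals of log-concave functions are log-concave \cite{BL}, so $W(s)e^{\beta|s|^2\cos\delta/2}$ is log-concave. It is also even, hence largest at $s=0$. It follows that $\mu(G,\,w\ne0)\to0$. Thus $\mu$ is within $o(1)$ in total variation of $\mu_0=\mu(\cdot\,|\,G,\,w=0)$.

\emph{Gaussian correlations.} Let $a_x$ be integers with zero sum. Solve the lattice equation $-\nabla^2\varphi=a$, put $g=\nabla\varphi$, and suppose that $T\|g\|^2$ stays bounded. Under $\mu_0$ we have $\sum_xa_x\theta_x=X+Y$ modulo $2\pi$, where
\[
X=\sum_eg_e\sin\eta_e,\qquad Y=\sum_eg_e(\eta_e-\sin\eta_e).
\]

Under $\mu_0$, the law of $\psi$ lives on a convex set, and the Hessian of $\beta E$ in a direction $\xi$ is at least $\beta\|\nabla\xi\|^2\cos\delta$. The derivative of $Y$ in that direction is $\sum_eg_e(1-\cos\eta_e)\nabla_e\xi$. By symmetry $Y$ has mean zero. The Brascamp--Lieb variance inequality \cite{BL} and Eq.~(\ref{small}) give
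\[
\int Y^2d\mu_0\le\frac T{\cos\delta}\sum_eg_e^2\int(1-\cos\eta_e)^2d\mu_0\to0 .
\]

Next, $X$ is the derivative of $E$ in the direction $\varphi$. Integration by parts under $\mu$ shows that $\chi(u)=\av{e^{iuX}}$ obeys
\[
\chi'(u)=-uT\sum_eg_e^2\av{e^{iuX}\cos\eta_e}=-uT\|g\|^2\chi(u)+o(1),
\]
uniformly for $0\le u\le1$. Solving this equation gives
\begin{equation}
\av{e^{i\sum_xa_x\theta_x}}=e^{-T\|g\|^2/2}+o(1).
\label{gauss}
\end{equation}

Now $\|g\|^2=-\frac12\sum_{x,y}a_xa_y\Omega_{xy}$, where the effective resistance of the periodic lattice is $\Omega_{xy}=\pi^{-1}\log|x-y|+O(1)$ for $x\ne y$. Let $a$ consist of charges $k_1,\dots,k_n$ at mutual distances at least $L/\log L$, a condition met by all but a vanishing fraction of placements. Then $T\|g\|^2\to\sigma^2\sum_jk_j^2$.

Averaging Eq.~(\ref{gauss}) over placements gives
\[
\av{m_{k_1}\cdots m_{k_n}}\to e^{-\sigma^2\sum_jk_j^2/2}
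\]
when $\sum_jk_j=0$. Otherwise the average is zero by rotation symmetry. These are the moments of the wrapped Gaussian with uniform center. They determine convergence in law, because polynomials in the $m_k$ are dense among continuous functions of a distribution on the circle. The limit has a density, so the $p_i$ converge as well. Positivity of $c_B(\tau)$ follows because the limiting $p_i$ are positive and Eq.~(\ref{fourier}) has a positive limit.

\emph{The maximum.} By (B) and Eq.~(\ref{fourier}), $\av{\tilde D}$ is nonincreasing in $T$. For each $\tau\in(0,1/2)$, therefore,
\begin{equation}
\limsup_{L\to\infty}\sup_{T\log L\ge\tau}\av C
\le\sum_{k\ne0}\frac{e^{-k^2\sigma^2}}{B-1}\le\frac{\pi\sqrt{2/\tau}}{B-1}.
\label{upper}
\end{equation}

For a lower bound, take $\sigma$ equal to the bin width, that is, $\tau=8\pi^3/B^2<1/2$. Then every $p_i\le0.399$, so $\tilde H\ge0.918/\log B$. The mean of $\sum_ip_i^2$ over $\Phi$ is at least
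\[
\frac1{\sqrt{4\pi}}\int_{-1}^1(1-|z|)e^{-z^2/4}dz\ge\frac{23}{24\sqrt{4\pi}}>0.27 .
\]
For $B\ge150$ this gives $c_B\ge0.918\,(0.27-1/B)/\log B\ge0.24/\log B$. That exceeds the right side of Eq.~(\ref{upper}) whenever $\tau>\tau_B$, which proves the bound on $T_L$. Finally, the probability of a vortex at $T_L$ is at most $2N/I_0(1/T_L)\to0$.
\end{proof}

A short preliminary stage carries the dynamical result down to arbitrarily low temperatures.

\begin{corollary}\label{anneal}
Run $t_1$ sweeps at $T_1=(\log L)^{-1/2}$ and continue at any $T\in(0,T_1]$. Then $\bar C(t)\le KL^{-7/4}$ for $t\le t_1$, and $\rho(t)\le K(\log L)^{-1/4}$ for $t\ge t_1$. If $T\log L\to\tau\in(0,1/2)$, then $\bar C(\infty)\to c_B(\tau)>0$, so $\bar C$ approaches its supremum only at vanishing vortex density.
\end{corollary}

\begin{proof}
The first bound is Lemma \ref{cone}. For a law $\nu$, the excess free energy at temperature $T$ is given by $Nf_T=\int E\,d\nu+TR(\nu|\lambda)+T\log Z_T$. Since $Z_T\le1$ and $T\le T_1$,
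\[
f_T\le f_{T_1}-(T_1/N)\log Z_{T_1}.
\]
Restricting all angles to $|\theta_x|\le\sqrt{T_1}$ gives $Z_{T_1}\ge(e^{-4}\sqrt{T_1}/\pi)^N$. With Lemma \ref{relax}, we get $f_T\le K(\log L)^{-1/4}$ at time $t_1$, and hence at all later times. Now use $\rho\le\rho_T+4f_T$, which holds for any law by (A) and Lemma \ref{vort}. The last assertion follows from Theorem \ref{cold}.
\end{proof}

\section{Discussion}

The failure does not depend on the particular product $\tilde H\tilde D$. The proofs of Theorems \ref{peak} and \ref{run} use only that $0\le C\le K\tilde D$ everywhere and that $C\ge\tilde D/K$ near the uniform histogram. After shrinking $u$ in the proof of Theorem \ref{peak}(ii) and adjusting constants, they apply to every function of the histogram with these two properties. This includes the variants built from Tsallis entropies and from Kullback--Leibler or Jensen--Shannon divergences.

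The results also limit the use of $dC/dt$ proposed in Ref.~\cite{Zamora}. At a low fixed temperature, the vortex density falls from $1/3$ to nearly zero during the first $t_1$ sweeps. By Theorem \ref{run}, over the same period
\begin{equation}
\sum_{t<t_1}|C(t+1)-C(t)|\le L^{-11/8}
\end{equation}
with probability tending to $1$. Whatever signs are attached to the increments, their sum vanishes in the limit. More generally, any fixed continuous function of finitely many successive histograms has the same limit as at infinite temperature, where the vortex density remains $1/3$.

Several cases are not covered. The constants are too large to decide the behavior at $L=15$, so the theorems establish the effect for large lattices and do not reproduce the run of Ref.~\cite{Zamora}. Theorem \ref{peak} controls densities, and a vanishing density of excess vortices may remain at the peak. Lemma \ref{cone} requires sweeps by sublattices and does not apply to row-by-row sweeps.

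Finally, I have not located the maximum in time for a direct quench with $T\log L$ bounded. For $T\log L\to\tau\in(0,1/2)$, Lemma \ref{cone} and Theorem \ref{cold} still show that the vortex-free final state outranks the first $o(L)$ sweeps by a diverging factor. The intervening times are controlled only with the preliminary stage of Corollary \ref{anneal}.

\section{Conclusions}

In this work, I proved that the LMC complexity of a large quenched XY lattice stays at the level of sampling noise while the excess vortices are removed. Throughout the low-temperature phase, its mean peaks only after the excess free energy per spin has become small. In equilibrium it remains of order one only for $T=O(1/\log L)$, and for fine bins its maximum lies in a vortex-free regime where it is fixed by the spin-wave variance. A measure meant to follow the creation and loss of vortices on large lattices should therefore retain the spatial arrangement of the spins.

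\end{document}
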